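\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\surf}{surf}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title[Multilinear Kakeya via random interpolation]{The endpoint multilinear Kakeya theorem via random interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the endpoint multilinear Kakeya theorem, for arbitrary directions and every level of multilinearity, using a polynomial which vanishes at randomly chosen points. The proof is self-contained. One linear dependence among $N+1$ vectors in $\R^N$ takes the place of the topology or optimal transport in earlier arguments.
\end{abstract}

\maketitle

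\section{Introduction}

Bennett, Carbery and Tao \cite{BCT} proved the multilinear Kakeya inequality for $n$ transverse families of tubes in $\R^n$ at all exponents but the critical one, and Guth \cite{G} settled the remaining case. Bourgain and Guth \cite[Section 7]{BG} then obtained the general form below, which is Theorem 1 of Carbery and Valdimarsson \cite{CV}. Our purpose is to give it a short and elementary proof.

By a $1$-tube $T$ we mean the $1$-neighbourhood of a line in $\R^n$, and $e(T)$ is a unit vector along that line. We write $v_1\wedge\dots\wedge v_d\ge0$ for the $d$-dimensional volume of the parallelepiped spanned by $v_1,\dots,v_d$.

\begin{theorem}[The Multilinear Kakeya Theorem]\label{main}
Let $2\le d\le n$. For any families $\mathcal T_1,\dots,\mathcal T_d$ of $1$-tubes in $\R^n$ and any coefficients $a_{T_j}\ge0$,
\begin{multline*}
\int_{\R^n}\Bigg(\sum_{T_1\in\mathcal T_1}\dots\sum_{T_d\in\mathcal T_d}
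e(T_1)\wedge\dots\wedge e(T_d)\prod_{j=1}^d a_{T_j}\chi_{T_j}(x)\Bigg)^{1/(d-1)}dx\\
\le C_{d,n}\prod_{j=1}^d\Bigg(\sum_{T_j\in\mathcal T_j}a_{T_j}\Bigg)^{1/(d-1)}.
\end{multline*}
\end{theorem}

The proofs in \cite{G,BG,CV}, and the extensions in \cite{Z,ZK}, rest on the existence of a polynomial whose zero set has large \emph{visibility} in prescribed cubes. Guth found this polynomial by a cohomological argument. Carbery and Valdimarsson found it by combining the Borsuk--Ulam theorem with John ellipsoids, a coloured net in the space of ellipsoids, a mollification in the space of polynomials and the isoperimetric inequality. Guth's later short proof \cite{G2} does not reach the endpoint.

Very recently He and Jian \cite{HJ}, adapting an argument of Serre \cite{S}, reached the endpoint by optimal transport, and Brazitikos and Carbery \cite{BC} did so independently.\footnote{We know \cite{BC} only through the account in \cite{HJ}, according to which its weighted inequality for curves has the exponent two on the wedge product, and this exponent is optimal in that generality.} This method treats $C^2$ curves, which ours does not, and it is quick once Brenier's theorem and McCann's change of variables formula are granted. However, the directions enter through Hadamard's inequality $(v_1\wedge\dots\wedge v_n)^2\det H\le\prod_j\langle Hv_j,v_j\rangle$ for positive definite $H$. The resulting weight is the \emph{square} of the wedge product, which suffices for transverse families but gives less than Theorem \ref{main}.

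We keep Guth's framework and replace its difficult step. Let $\mathcal Q$ be the partition of $\R^n$ into half-open unit lattice cubes, and let $Z_p$ be the zero set of a polynomial $p$. The directional surface area $\surf_e(Z_p\cap Q)$ is the area, counted with multiplicity, of the projection of $Z_p\cap Q$ along the unit vector $e$; see Section \ref{sec:surf}. Our substitute for the visibility theorem is the following.

\begin{theorem}\label{random}
Let $m:\mathcal Q\to[0,1]$ be finitely supported with $\sum_Qm(Q)=1$, and let $k\ge1$ be an integer. There is a random non-zero polynomial $p$ of degree at most $k$ such that, for all $Q\in\mathcal Q$ and all unit vectors $v_1,\dots,v_n$,
\[
k^n\,m(Q)\;v_1\wedge\dots\wedge v_n\le C_n\prod_{j=1}^n\big(1+\E\surf_{v_j}(Z_p\cap Q)\big).
\]
\end{theorem}

To obtain $p$ we sample $\binom{n+k}{n}-1$ independent points from the density $\sum_Qm(Q)\chi_Q$ and, as in Dvir's work \cite{Dv} over finite fields, ask that $p$ vanish at them. Lemma \ref{bisect} shows that any given set of probability much greater than $k^{-n}$, \emph{whatever its shape}, is likely to be almost bisected by $Z_p$.

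This freedom of shape is what shortens the proof. In \cite{G,CV} the sets to be bisected are translates of an ellipsoid which depends on the very polynomial being sought, and most of the work goes into breaking that circle. Here the law of $p$ is fixed at the outset. The expected surface areas are then just numbers, and we choose a parallelepiped to suit them afterwards.

The reduction in Section \ref{sec:red}, the cylinder estimate and the idea of bisecting translates of a well-adapted convex body are due to Guth and to Bourgain and Guth; our Sections \ref{sec:red}--\ref{sec:app} follow the presentation in \cite{CV}. Lemma \ref{bisect} has two close relatives in computational geometry. Agarwal, Matou\v sek and Sharir \cite[Section 3]{AMS} replaced the polynomial ham sandwich theorem by interpolation through one random point from each of a given list of sets. Devroye and King \cite[Lemmas 1 and 2]{DK} bounded the variance of the split made by a hyperplane through random points by adjoining two further points; their bound is essentially the case $A=\R^n$ of our lemma. The sign rule \eqref{sign} is classical Gale duality \cite[Section 5.6]{Mat}. What we believe to be new is the localisation of the variance bound to an arbitrary set, and its use in place of the visibility theorem.

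The proof of Theorem \ref{main} occupies Sections \ref{sec:red}--\ref{sec:trans} and uses none of the results just cited. The Appendix, which is not needed for it, recovers the visibility theorem itself \cite[Theorem 2]{CV} by the same method. The letters $C$ and $c$ stand for positive constants depending at most on $n$ and $d$.

\section{Reduction to a factorisation}\label{sec:red}

\begin{proposition}\label{reduction}
Theorem \ref{main} is a consequence of the following statement. Whenever $\mathcal Q_0\subseteq\mathcal Q$ is finite and $m:\mathcal Q_0\to(0,1]$ has sum $1$, there is a function $S:\mathcal Q_0\times\mathbb S^{n-1}\to[0,\infty)$ such that
\begin{equation}\label{need1}
m(Q)\;v_1\wedge\dots\wedge v_d\le C\,S(Q,v_1)\cdots S(Q,v_d)
\end{equation}
for all $Q\in\mathcal Q_0$ and all unit vectors $v_1,\dots,v_d$, and such that for every $1$-tube $T$,
\begin{equation}\label{need2}
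\sum_{Q\in\mathcal Q_0\,:\,Q\cap T\ne\emptyset}S(Q,e(T))\le C.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that each $A_j=\sum_{T_j\in\mathcal T_j}a_{T_j}$ is finite. Let $\mathcal T_j(Q)$ consist of the tubes of $\mathcal T_j$ which meet $Q$, and put
\[
F(Q)=\sum_{T_1\in\mathcal T_1(Q)}\dots\sum_{T_d\in\mathcal T_d(Q)}a_{T_1}\cdots a_{T_d}\;e(T_1)\wedge\dots\wedge e(T_d).
\]
The integral in Theorem \ref{main} is at most $\sum_QF(Q)^{1/(d-1)}$. So it is enough to bound $I=\sum_{Q\in\mathcal Q_0}F(Q)^{1/(d-1)}$, where $\mathcal Q_0$ is any non-empty finite set of cubes on which $F>0$.

Take $m(Q)=F(Q)^{1/(d-1)}/I$, and let $G_j(Q)=\sum_{T_j\in\mathcal T_j(Q)}a_{T_j}S(Q,e(T_j))$. Then \eqref{need1} and \eqref{need2} give, respectively,
\[
I^{d-1}m(Q)^d=m(Q)F(Q)\le C\prod_{j=1}^dG_j(Q)
\qquad\text{and}\qquad
\sum_{Q\in\mathcal Q_0}G_j(Q)\le CA_j.
\]
Taking $d$'th roots, summing in $Q$ and applying H\"older's inequality, we find that
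\[
I^{(d-1)/d}\le C\sum_{Q\in\mathcal Q_0}\prod_{j=1}^dG_j(Q)^{1/d}\le C\prod_{j=1}^dA_j^{1/d}.\qedhere
\]
\end{proof}

\section{Directional surface area}\label{sec:surf}

For a non-zero polynomial $p$, a cube $Q\in\mathcal Q$ and a unit vector $e$, define\footnote{The integrand is a Borel function of $y$ and the coefficients of $p$, because the set on which it is at least $r$ is a projection of a $\sigma$-compact set. We may therefore take expectations when $p$ is random.}
\[
\surf_e(Z_p\cap Q)=\int_{e^\perp}\#\big(Z_p\cap Q\cap(y+\R e)\big)\,dy.
\]
We need an upper bound and a lower bound for this quantity. Both are proved one line at a time.

\begin{lemma}[Guth's cylinder estimate]\label{cylinder}
For every $1$-tube $T$,
\[
\sum_{Q\,:\,Q\cap T\ne\emptyset}\surf_{e(T)}(Z_p\cap Q)\le C\deg p.
\]
\end{lemma}

\begin{proof}
The cubes in the sum are disjoint and lie within distance $1+\sqrt n$ of the axis of $T$. Since $Z_p$ has measure zero, almost every line parallel to the axis is not contained in $Z_p$, and so meets it at most $\deg p$ times.
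\end{proof}

\begin{lemma}\label{step}
For every $t\ge0$,
\[
\vol\{x\in Q\,:\,x+te\in Q,\ p(x)p(x+te)\le0\}\le t\,\surf_e(Z_p\cap Q).
\]
\end{lemma}

\begin{proof}
If $x$ belongs to this set, the segment $[x,x+te]$ contains a point $z$ of $Z_p\cap Q$, and $x\in[z-te,z]$. Hence the set meets any line $\ell$ parallel to $e$ in length at most $t\,\#(Z_p\cap Q\cap\ell)$. Now integrate over these lines.
\end{proof}

\section{From Theorem \ref{random} to multilinear Kakeya}\label{sec:app}

Let $\mathcal Q_0$ and $m$ be as in Proposition \ref{reduction}, and extend $m$ by zero. Apply Theorem \ref{random} with $k=\#\mathcal Q_0$, and set
\[
S(Q,e)=k^{-1}\big(1+\E\surf_e(Z_p\cap Q)\big).
\]
By Lemma \ref{cylinder} the sum in \eqref{need2} is at most $k^{-1}(\#\mathcal Q_0+Ck)=1+C$, so \eqref{need2} holds. In particular $S(Q,e)\le C$ for all $Q\in\mathcal Q_0$ and all $e$.

Given unit vectors $v_1,\dots,v_d$, choose orthonormal vectors $v_{d+1},\dots,v_n$ perpendicular to all of them. Theorem \ref{random} yields
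\[
m(Q)\;v_1\wedge\dots\wedge v_d=m(Q)\;v_1\wedge\dots\wedge v_n
\le C\prod_{j=1}^nS(Q,v_j)\le C\prod_{j=1}^dS(Q,v_j),
\]
which is \eqref{need1}. It remains to prove Theorem \ref{random}.

\section{Random interpolation and a bisection lemma}\label{sec:bisect}

Fix $m$ and $k$ as in Theorem \ref{random}, and let $\mu$ be the probability measure on $\R^n$ with density $\sum_Qm(Q)\chi_Q$. Let $V(x)\in\R^N$ be the vector of all monomials in $x$ of degree at most $k$, so that
\[
N=\binom{n+k}{n}\ge\frac{k^n}{n!}.
\]
Choose $x_1,\dots,x_{N-1}$ independently with law $\mu$, and define
\begin{equation}\label{pdef}
p(x)=\det\big(V(x_1),\dots,V(x_{N-1}),V(x)\big).
\end{equation}
This polynomial has degree at most $k$ and vanishes at $x_1,\dots,x_{N-1}$.

If $W$ is a proper subspace of $\R^N$, then $\{x:V(x)\in W\}$ lies in the zero set of a non-zero polynomial, and so is $\mu$-null. Adding one point at a time, we see that the images under $V$ of $N$ independent samples from $\mu$ are almost surely linearly independent. In particular $p$ is almost surely non-zero.

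\begin{lemma}[Bisection in mean square]\label{bisect}
For every Borel set $A\subseteq\R^n$,
\[
\E\left(\int_A\sgn p\;d\mu\right)^2\le\frac{\mu(A)}{N}.
\]
\end{lemma}

\begin{proof}
Take two further independent samples $x_N$ and $x_{N+1}$. Almost surely any $N$ of the $N+1$ vectors $V(x_i)$ are linearly independent, so there is a relation $\sum_ic_iV(x_i)=0$ in which no $c_i$ is zero. Equivalently,
\[
\sum_{i=1}^{N+1}c_i\,q(x_i)=0\quad\text{for every polynomial $q$ of degree at most $k$.}
\]
For $i\ne j$ let $p_{ij}$ be the polynomial \eqref{pdef} formed from the $N-1$ points other than $x_i$ and $x_j$. It vanishes at those points, but not at $x_i$ or $x_j$. Taking $q=p_{ij}$ gives $c_ip_{ij}(x_i)=-c_jp_{ij}(x_j)$, whence
\begin{equation}\label{sign}
\sgn p_{ij}(x_i)\,\sgn p_{ij}(x_j)=-\sgn c_i\,\sgn c_j.
\end{equation}
Summing over ordered pairs of points in $A$, we get
\begin{multline*}
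\sum_{i\ne j}\chi_A(x_i)\chi_A(x_j)\sgn p_{ij}(x_i)\,\sgn p_{ij}(x_j)\\
=\sum_i\chi_A(x_i)-\Big(\sum_i\chi_A(x_i)\sgn c_i\Big)^2\le\sum_i\chi_A(x_i).
\end{multline*}
Now $x_i$, $x_j$ and $p_{ij}$ are independent, and $p_{ij}$ has the same law as $p$. So each of the $(N+1)N$ terms on the left has expectation $\E(\int_A\sgn p\,d\mu)^2$. The right-hand side has expectation $(N+1)\mu(A)$.
\end{proof}

\section{Translates and sign changes}\label{sec:trans}

Fix a cube $Q$ with $m(Q)>0$. Let $Q'$ be the concentric open cube of side $1/2$ and let $\mathbb B$ be the closed unit ball, so that $Q'+\frac14\mathbb B\subseteq Q$. For a compact set $R\subseteq\frac14\mathbb B$ of positive volume, let $\theta(p,R)$ be the proportion of pairs $(x,h)\in Q'\times R$, with respect to Lebesgue measure, for which $p(x)p(x+h)\le0$. Applied to the translates of $R$, Lemma \ref{bisect} shows that this proportion is usually near $1/2$ unless $R$ has small volume.

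\begin{lemma}\label{translates}
For every such non-random set $R$,
\[
\E\big(1-2\theta(p,R)\big)^2\le\frac1{N\,m(Q)\vol R}.
\]
\end{lemma}

\begin{proof}
Since $Z_p$ is null and $\mu$ has constant density on $Q$,
\[
1-2\theta(p,R)=\frac1{\vol Q'}\int_{Q'}\sgn p(x)\left[\frac1{\mu(x+R)}\int_{x+R}\sgn p\;d\mu\right]dx.
\]
For each $x\in Q'$ we have $\mu(x+R)=m(Q)\vol R$, so by Lemma \ref{bisect} the bracket has mean square at most $(N\,m(Q)\vol R)^{-1}$. Apply the Cauchy--Schwarz inequality in $x$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
We may suppose that $m(Q)>0$ and $v_1\wedge\dots\wedge v_n>0$. The numbers $\sigma_j=1+\E\surf_{v_j}(Z_p\cap Q)$ are finite by Lemma \ref{cylinder}. Put
\[
l_j=\frac1{2^{n+2}\,n\,\sigma_j},\qquad
R=\{t_1v_1+\dots+t_nv_n\,:\,0\le t_j\le l_j\}\subseteq\tfrac14\mathbb B.
\]
Fix $h=\sum_jt_jv_j\in R$ and let $h_j=\sum_{i\le j}t_iv_i$, with $h_0=0$. For $x\in Q'$ all the points $x+h_j$ lie in $Q$, and if $p(x)p(x+h)\le0$ then $p(x+h_{j-1})p(x+h_j)\le0$ for some $j$. By Lemma \ref{step}, the set of $x\in Q'$ for which this happens at step $j$ has volume at most $l_j\surf_{v_j}(Z_p\cap Q)$. Since $\vol Q'=2^{-n}$, it follows that
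\[
\E\,\theta(p,R)\le2^n\sum_{j=1}^nl_j\sigma_j=\frac14.
\]
Thus $1-2\theta(p,R)$ has mean at least $1/2$, and so mean square at least $1/4$. Lemma \ref{translates} now gives $N\,m(Q)\vol R\le4$. As $\vol R=l_1\cdots l_n\;v_1\wedge\dots\wedge v_n$ and $N\ge k^n/n!$, we conclude that
\[
k^n\,m(Q)\;v_1\wedge\dots\wedge v_n\le4\,n!\,(2^{n+2}n)^n\,\sigma_1\cdots\sigma_n.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix -- A single polynomial of large visibility}

Expected surface areas were enough for Theorem \ref{main}, but the method also produces one polynomial which works in every cube. Following \cite{CV}, for $Z=Z_p\cap Q$ let
\[
K(Z)=\{te\,:\,e\in\mathbb S^{n-1},\ 0\le t\le1,\ t\surf_e(Z)\le1\},\qquad
\vis(Z)=(\vol K(Z))^{-1/n}.
\]
By the area formula, $t\surf_e(Z)=\int_Z|te\cdot\nu|\,d\mathcal H_{n-1}$, where $\nu$ is the unit normal to $Z$. This is a finite seminorm in $te$, so $K(Z)$ is a symmetric convex body.

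\begin{theorem}[Guth's visibility theorem]\label{visibility}
If $M:\mathcal Q\to[0,\infty)$ and $\Sigma=\sum_QM(Q)^n$ is finite, there is a non-zero polynomial $P$ with $\deg P\le C\Sigma^{1/n}$ and $\vis(Z_P\cap Q)\ge cM(Q)$ for every $Q\in\mathcal Q$.
\end{theorem}

We use an elementary fact of a kind familiar from quantitative Helly theorems \cite{BKP}.

\begin{lemma}\label{helly}
If $K_0,\dots,K_n$ are symmetric convex bodies in $\R^n$, then $\bigcap_{j\ne i}K_j\subseteq nK_i$ for some $i$.
\end{lemma}

\begin{proof}
If not, choose $u_i\in\big(\bigcap_{j\ne i}K_j\big)\setminus nK_i$ for each $i$. These $n+1$ vectors satisfy a non-trivial linear relation. Dividing by a coefficient of largest modulus gives $u_i=\sum_{j\ne i}t_ju_j$ for some $i$, with all $|t_j|\le1$. But $u_j\in K_i$ for $j\ne i$, so $u_i\in nK_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visibility}]
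Visibility is always at least $(\vol\mathbb B)^{-1/n}$, so we may replace $M$ by zero wherever $M<1$. If $M$ now vanishes, take $P=1$. Otherwise $M$ is finitely supported and $\Sigma\ge1$. Let $p$ be the random polynomial \eqref{pdef} with $m=M^n/\Sigma$ and $k=\lceil L\Sigma^{1/n}\rceil$, where $L\ge1$ is a dimensional constant to be chosen. Then $N\,m(Q)\ge L^nM(Q)^n/n!$.

Fix $Q$ in the support of $M$, and a convex body $E\subseteq\mathbb B$. If $E\subseteq K(Z_p\cap Q)$, then Lemma \ref{step} gives $\theta(p,2^{-n-2}E)\le1/4$. So by Lemma \ref{translates} and Chebyshev's inequality,
\begin{equation}\label{fixedbody}
\mathbb P\big(E\subseteq K(Z_p\cap Q)\big)\le\frac{C}{L^nM(Q)^n\vol E}.
\end{equation}
Let $p_0,\dots,p_n$ be independent copies of $p$, and put
\[
q=p_0\cdots p_n,\qquad K_i=K(Z_{p_i}\cap Q),\qquad E_i=\frac1n\bigcap_{j\ne i}K_j.
\]
Call $Q$ \emph{bad} if $\vis(Z_q\cap Q)<M(Q)$. Since $K(Z_q\cap Q)$ lies in every $K_j$, in that event every $E_i$ has volume at least $(nM(Q))^{-n}$. Moreover $E_i\subseteq K_i$ for some $i$, by Lemma \ref{helly}. For each fixed $i$ the body $E_i$ is independent of $p_i$, so we may apply \eqref{fixedbody} conditionally on the other polynomials. Summing over $i$, we see that $Q$ is bad with probability at most $C(n+1)n^nL^{-n}$. Choose $L$ to make this at most $1/2$.

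Some realisation of $q$ is therefore non-zero, has degree at most $C\Sigma^{1/n}$, and satisfies $\sum_{Q\text{ bad}}M(Q)^n\le\Sigma/2$. As in \cite{AMS}, we repeat the construction with $M$ restricted to the bad cubes, and continue until there are none left. This takes finitely many rounds, since each bad cube contributes at least $1$ to the sum. Let $P$ be the product of the polynomials obtained. Its degree is at most $C\sum_{r\ge0}(2^{-r}\Sigma)^{1/n}\le C\Sigma^{1/n}$, and enlarging a zero set cannot decrease its visibility.
\end{proof}

\end{document}
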